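\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Capa}{\operatorname{Cap}}
\numberwithin{equation}{section}

\begin{document}
\title[Weighted approximation in $\C^n$]{Weighted approximation in $\C^n$ and on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi_j$ be plurisubharmonic functions increasing to $\varphi$ on a Stein manifold. We prove that the union of the weighted Hilbert spaces $H(\varphi_j)$ is dense in $H(\varphi)$ under a condition on the limit $\varphi$ alone. On $\C^n$ this covers every $\varphi$ which is uniformly continuous, or convex, or bounded below and tending to infinity. On an open Riemann surface no condition is needed.
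\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected Stein manifold of dimension $n$. Plurisubharmonic (psh) functions are always assumed to be $\not\equiv-\infty$. For a psh function $\varphi$ on $X$, let $H(\varphi)$ be the Hilbert space of holomorphic $n$-forms $f$ with
$$
\|f\|_\varphi^2:=\int_X|f|^2e^{-\varphi}<\infty,\qquad |f|^2:=2^{-n}i^{n^2}f\wedge\overline f .
$$
If $X$ is a pseudoconvex domain in $\C^n$, we identify $f$ with its coefficient. Then $H(\varphi)$ is the usual weighted Bergman space, and we denote its kernel by $K_\varphi(z,w)$.

The notation $\varphi_j\nearrow\varphi$ means that $\varphi_1\le\varphi_2\le\cdots$ are psh, that their limit is locally bounded above, and that $\varphi$ is its upper regularization. In this situation $H(\varphi_j)\subset H(\varphi)$, and one asks whether the union of these subspaces is dense.

The problem goes back to Taylor \cite{Ta}. Forn\ae ss and Wu sharpened his result with the help of the strong openness theorem of Guan and Zhou \cite{GZ1}.

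\begin{theorem}[\cite{FW}]\label{th:FW}
If $\varphi_j\nearrow\varphi$ on $\C^n$ and $\epsilon>0$, then the union of the spaces $H(\varphi_j+\epsilon\log(1+\|z\|^2))$ is dense in $H(\varphi+\epsilon\log(1+\|z\|^2))$.
\end{theorem}

Wu and Forn\ae ss asked whether $\epsilon=0$ is allowed, and settled the case $n=1$.

\begin{theorem}[\cite{WF}]\label{th:WF}
If $\varphi_j\nearrow\varphi$ on $\C$, then $\bigcup_jH(\varphi_j)$ is dense in $H(\varphi)$.
\end{theorem}

Li and Zhou later proved density on Stein manifolds in two cases: when one psh exhaustion function, bounded below, is added to all the weights, and when $X$ is hyperconvex. Their results are stated in \cite[Theorems 1.3 and 1.4]{XY}, where Xiao and Yu extend them to vector bundles. On $\C^n$ with $n\ge2$, these theorems require all the $\varphi_j$ to contain a common exhaustion function as a psh summand. Our main theorem imposes no condition on the sequence.

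\begin{theorem}\label{th:main}
Let $\varphi_j\nearrow\varphi$ on a Stein manifold $X$. Suppose that there are psh functions $\rho\le\varphi$ and $\eta<0$ such that, for every $T>0$,
\begin{equation}\label{eq:hyp}
\rho\le\varphi-T\quad\text{on }\{\eta\le-1/T\}\text{ outside a compact set.}
\end{equation}
Then $\bigcup_jH(\varphi_j)$ is dense in $H(\varphi)$.
\end{theorem}

Theorem \ref{th:FW} and the two results of Li and Zhou for scalar weights are special cases. If the limit is $\varphi'+\Psi$, with $\varphi'$ psh and $\Psi\ge0$ an exhaustion, take $\rho=\varphi'$ and $\eta=-1$. If $X$ is hyperconvex, take $\rho=\varphi$ and let $\eta$ be a negative psh exhaustion.

On $\C^n$ we obtain the statement with $\epsilon=0$ for the following limits.

\begin{theorem}\label{th:Cn}
Let $\varphi_j\nearrow\varphi$ on $\C^n$. Then $\bigcup_jH(\varphi_j)$ is dense in $H(\varphi)$ in each of the following cases.
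\begin{itemize}
\item[(a)] There is a psh function $\rho\le\varphi$ such that, for every $T$, $\rho\le\varphi-T$ outside a compact set. This holds if $\varphi$ is bounded below and tends to $+\infty$ at infinity.
\item[(b)] There are constants $m>0$ and $C$ such that for each $z$ some $r\in(0,1]$ satisfies
\begin{equation}\label{eq:reg}
\sup_{B(z,r)}\varphi+2n\log(1/r)\le m\varphi(z)+C .
\end{equation}
This holds if $\varphi$ is uniformly continuous. It also holds if $\varphi\ge0$ is $C^1$ and $|\nabla\varphi|\le Ae^{A\varphi}$ for some constant $A$.
\item[(c)] $\varphi$ is convex.
\end{itemize}
\end{theorem}

Even the case $\varphi=\|z\|^2$ is not covered by the earlier theorems. In (a) the limit need not be an exhaustion: one can take $\varphi=|z_1|^2+|z_1z_2|^2$ on $\C^2$ and $\rho=\log|z_1|$. Condition (b) is modelled on H\"ormander's regularity condition for weights \cite{Ho}, but no growth of $\varphi$ is assumed.

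In dimension one, Theorem \ref{th:WF} extends to every plane domain, and further.

\begin{theorem}\label{th:RS}
If $\varphi_j\nearrow\varphi$ on an arbitrary open Riemann surface, then $\bigcup_jH(\varphi_j)$ is dense in $H(\varphi)$.
\end{theorem}

We do not decide the question of \cite{WF} for a completely arbitrary limit when $n\ge2$. It is the endpoint $s=1$ of the next result, which needs no hypothesis on $\varphi$.

\begin{theorem}\label{th:s}
Let $\varphi_j\le\varphi$ be psh functions on a Stein manifold, with $\varphi_j\to\varphi$ almost everywhere. For each $0\le s<1$, the union of the spaces $H(s\varphi_j+(1-s)\varphi)$ is dense in $H(\varphi)$.
\end{theorem}

Our method also applies to sequences which converge in capacity (see Section 3) without being monotone. This gives the following extension of the kernel theorems of \cite{WF}.

\begin{theorem}\label{th:kernel}
Let $X\subset\C^n$ be a pseudoconvex domain.
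\begin{itemize}
\item[(i)] Suppose that $\varphi$ satisfies the hypothesis of Theorem \ref{th:main} or Theorem \ref{th:Cn} and that $\varphi_j\to\varphi$ in capacity. Alternatively, suppose that $n=1$ and $\varphi_j\nearrow\varphi$. Then $K_{\varphi_j}\to K_\varphi$ locally uniformly on $X\times X$.
\item[(ii)] In the situation of {\rm(i)}, suppose that $\varphi_j\nearrow\varphi$. Then the Bergman kernels of $\Omega_j=\{(z,t)\in X\times\C:|t|<e^{-\varphi_j(z)}\}$ converge locally uniformly on $\Omega\times\Omega$ to that of $\Omega=\{|t|<e^{-\varphi(z)}\}$.
\end{itemize}
\end{theorem}

For $n\ge2$, part (i) is false without a hypothesis on $\varphi$.

\begin{theorem}\label{th:example}
For each $n\ge2$ there are psh polynomials $\varphi_j$ on $\C^n$ which converge locally uniformly to a real analytic function $\varphi$, such that $H(\varphi_j)=\{0\}$ for all $j$, while $H(\varphi)$ is infinite dimensional.
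\end{theorem}

Cutting off along level sets of a psh function and correcting by an $L^2$ estimate is a known technique; see \cite{GZ2,Ch,FW}. The link between stability of weighted kernels and strong openness is studied by Chen \cite{Ch}, \cite[\S3.1]{Ch2}. In dimension one we follow \cite{WF} in separating the case where each $\varphi_j-\varphi$ is constant from the case where Riesz mass can be moved towards infinity. The new step is Proposition \ref{prop:glue}. It transfers a minorant of $\varphi$ to $\varphi_j$ by discarding a set of small capacity. The strong openness theorem is not used.

Section 2 contains an $L^2$ estimate and the proof of Theorem \ref{th:s}. Section 3 contains the pluripotential theory. Theorem \ref{th:main} is proved in Section 4, Theorems \ref{th:Cn} and \ref{th:RS} in Section 5, and Theorems \ref{th:kernel} and \ref{th:example} in Section 6.

\section{An estimate for pairs of weights}

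We use two standard results. First, every psh function on a Stein manifold is the decreasing limit of smooth strictly psh functions \cite[Theorem 5.5]{FN}. The second is the H\"ormander--Demailly estimate.

\begin{lemma}[\cite{De}]\label{le:HD}
Let $w$ be smooth and strictly psh on a Stein manifold $Y$. Let $f$ be a holomorphic $n$-form and $\alpha$ a smooth $\dbar$-closed $(0,1)$-form. Suppose that $i\overline\alpha\wedge\alpha\le h\,i\partial\dbar w$ for a measurable function $h\geq 0$ with $\int_Yh|f|^2e^{-w}<\infty$. Then there is an $(n,0)$-form $u$ with $\dbar u=\alpha\wedge f$ and
$$
\int_Y|u|^2e^{-w}\le\int_Yh|f|^2e^{-w}.
$$
\end{lemma}

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-\frac23]$, $\chi=1$ on $[-\frac13,\infty)$ and $|\chi'|\le4$. Put $C_0=16e^2$.

\begin{lemma}\label{le:L2}
Let $\sigma\le\Phi$ be psh on $X$, let $\psi=\sigma-\Phi$, and let $0\le s<1$. Let $f$ be a holomorphic $n$-form such that $|f|^2e^{-\Phi}$ is locally integrable. Then there is a holomorphic $n$-form $F$ on $X$ with
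$$
\int_X|F-\chi(\psi)f|^2e^{-\Phi-s\psi}\le\frac{C_0}{1-s}\int_{\{-2/3\le\psi\le-1/3\}}|f|^2e^{-\Phi}.
$$
\end{lemma}

\begin{proof}
We may assume that the right hand side is finite. Choose a smooth convex function $G_0$ with $G_0=0$ on $(-\infty,-1]$, $0\le G_0'\le1$, and $G_0''\ge1$ on $[-\frac23,-\frac13]$. Set $G(t)=st+(1-s)G_0(t)$. Then $0\le G'\le1$, and $st\le G(t)\le st+1$ for $t\le0$.

Take smooth strictly psh functions $\Phi_\nu\searrow\Phi$ and $\sigma_\nu\searrow\sigma$. Put $\psi_\nu=\sigma_\nu-\Phi_\nu$ and $w_\nu=\Phi_\nu+G(\psi_\nu)$. We have
$$
i\partial\dbar w_\nu=(1-G')\,i\partial\dbar\Phi_\nu+G'\,i\partial\dbar\sigma_\nu+G''\,i\partial\psi_\nu\wedge\dbar\psi_\nu .
$$
So $w_\nu$ is strictly psh, and $\alpha=\dbar\chi(\psi_\nu)$ satisfies the hypothesis of Lemma \ref{le:HD} with $h=\chi'(\psi_\nu)^2/(1-s)$. Where $h\ne0$ we have $w_\nu\ge\Phi-1$.

Let $Y\Subset X$ be a Stein open set. Lemma \ref{le:HD} gives holomorphic forms $F_\nu$ on $Y$ with
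$$
\int_Y|F_\nu-\chi(\psi_\nu)f|^2e^{-w_\nu}\le\frac e{1-s}\int_Y\chi'(\psi_\nu)^2|f|^2e^{-\Phi}.
$$
Since $w_\nu\le\max(\Phi_1,\sigma_1)+1$, the $F_\nu$ form a normal family. We let $\nu\to\infty$ along a subsequence, using Fatou's lemma on the left and dominated convergence on the right. As $G(\psi)\le s\psi+1$, the limit satisfies the desired estimate on $Y$.

Finally let $Y$ exhaust $X$. The weight $\Phi+s\psi\le\Phi$ is locally bounded above, so another application of Montel's theorem and Fatou's lemma gives $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:s}]
Let $f\in H(\varphi)$ and $\psi_j=\varphi_j-\varphi\le0$. Lemma \ref{le:L2} with $\Phi=\varphi$ and $\sigma=\varphi_j$ gives holomorphic forms $F_j$ with
$$
\int_X|F_j-\chi(\psi_j)f|^2e^{-\varphi-s\psi_j}\le\frac{C_0}{1-s}\int_{\{\psi_j\le-1/3\}}|f|^2e^{-\varphi}\longrightarrow0 .
$$
Since $\chi(\psi_j)$ vanishes where $\psi_j\le-\frac23$, we get $F_j\in H(\varphi+s\psi_j)$. Since $\psi_j\le0$ and $\chi(\psi_j)\to1$ almost everywhere, we get $\|F_j-f\|_\varphi\to0$.
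\end{proof}

\section{Capacity and comparison of weights}

Fix a smooth strictly psh exhaustion function $\tau$ of $X$, and let $D=\{\tau<c\}$ for a regular value $c$. The capacity of a Borel set $E\subset D$ is
$$
\Capa(E,D)=\sup\Big\{\int_E(dd^cw)^n:\ w\text{ psh on }D,\ -1\le w\le0\Big\}.
$$
We recall the following facts of Bedford--Taylor theory \cite{BT}; see \cite{Be} for the theory on Stein spaces.
\begin{itemize}
\item[(P1)] The capacity is countably subadditive, vanishes on pluripolar sets, and dominates a multiple of the volume. For a Borel set $E\Subset D$ it is the infimum of the capacities of the open sets containing $E$.
\item[(P2)] A psh function on $X$ is finite and continuous on the complement in $D$ of an open set of arbitrarily small capacity. If $\varphi_j\nearrow\varphi$, then $\lim\varphi_j=\varphi$ outside a pluripolar set.
\item[(P3)] For an open set $U\Subset D$, let $v_U$ be the upper envelope of the psh functions $v\le0$ on $D$ with $v\le-1$ on $U$. Then $v_U$ is psh, $-1\le v_U\le0$, $v_U=-1$ on $U$, and $v_U\to0$ at $\partial D$. Its Monge--Amp\`ere mass is $\Capa(U,D)$, so B\l ocki's inequality \cite{Bl} gives
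$$
\int_D|v_U|^n(dd^c\tau)^n\le n!\,\sup_D|\tau-c|^n\,\Capa(U,D).
$$
\end{itemize}

We say that psh functions $\varphi_j$ converge to a psh function $\varphi$ \emph{in capacity} if they are locally uniformly bounded above and
$$
\Capa\big(L\cap\{|\varphi_j-\varphi|>\delta\},D\big)\to0
$$
for all such $D$, all compact $L\subset D$ and all $\delta>0$. This implies local convergence in measure.

\begin{lemma}\label{le:mono}
If $\varphi_j\nearrow\varphi$, then $\varphi_j\to\varphi$ in capacity.
\end{lemma}

\begin{proof}
By (P1) and (P2) there is an open set $O$ of arbitrarily small capacity such that, on $L\setminus O$, all the functions are finite and continuous and $\varphi_j\to\varphi$ pointwise. By Dini's theorem the convergence is uniform on $L\setminus O$.
\end{proof}

\begin{lemma}\label{le:v}
Let $\varphi_j\to\varphi$ in capacity, let $L\subset D$ be compact, and let $\delta>0$. There are open sets $U_j\Subset D$ and psh functions $v_j\le0$ on $D$ such that
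$$
\varphi_j\ge\varphi-\delta\ \text{ on }L\setminus U_j,\qquad v_j=-1\ \text{ on }U_j,\qquad v_j\to0\ \text{ in measure on }D.
$$
\end{lemma}

\begin{proof}
By (P1), choose open sets $U_j\Subset D$ containing $L\cap\{\varphi_j<\varphi-\delta\}$, with $\Capa(U_j,D)\to0$. Put $v_j=v_{U_j}$ and apply (P3).
\end{proof}

The next proposition compares a weight $\phi$ with a second weight $\Phi$, about which nothing is known outside a compact set. It turns a minorant of $\phi$ into a minorant of $\Phi$.

\begin{proposition}\label{prop:glue}
Let $K\subset\operatorname{int}L$, where $K$ and $L$ are compact subsets of $D$. Let $U\subset D$ be open and let $\delta>0$. Suppose that
\begin{itemize}
\item[(1)] $\rho\le\phi$ are psh on $X$, and $\rho\le\phi-1$ on $X\setminus K$;
\item[(2)] $\Phi$ is continuous and psh on $X$, and $\Phi\ge\phi-\delta$ on $L\setminus U$;
\item[(3)] $v\le0$ is psh on $D$, and $v=-1$ on $U$.
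\end{itemize}
Then the function
$$
\sigma=\begin{cases}\max(\Phi-1,\ \rho+v-2\delta)&\text{on }K\setminus U,\\ \Phi-1&\text{elsewhere}\end{cases}
$$
is psh on $X$ and satisfies $\Phi-1\le\sigma\le\Phi$.
\end{proposition}

\begin{proof}
The set $W=\{x\in\operatorname{int}L:\rho(x)<\Phi(x)+2\delta\}$ is open, because $\rho$ is upper semicontinuous and $\Phi$ is continuous. On $L\setminus U$ we have $\rho\le\phi\le\Phi+\delta$. Hence $K\setminus U\subset W$.

On $W\cap U$ we have $\rho+v-2\delta<\Phi-1$, since $v=-1$. On $W\setminus(K\cup U)$ we have
$$
\rho+v-2\delta\le\phi-1-2\delta\le\Phi-1 .
$$
Therefore $\sigma=\max(\Phi-1,\rho+v-2\delta)$ on all of $W$. In particular $\sigma$ is psh on $W$, and $\sigma\le\Phi$ there.

On the open sets $U$ and $X\setminus K$ we have $\sigma=\Phi-1$. Together with $W$ they cover $X$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We work with the following form of the hypothesis.

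\smallskip
\noindent\textbf{Condition (A).} There are psh functions $\rho_k$, $b_k$ and compact sets $K_k$ such that
\begin{itemize}
\item $0\le b_k\le2$ and $\rho_k\le\varphi+b_k$ on $X$;
\item $\rho_k\le\varphi+b_k-1$ on $X\setminus K_k$;
\item $b_k\to0$ and $\rho_k\to\varphi$ almost everywhere.
\end{itemize}

\begin{lemma}\label{le:A}
The hypothesis of Theorem \ref{th:main} implies Condition {\rm(A)}.
\end{lemma}

\begin{proof}
Put
$$
\rho_k=\Big(1-\frac1k\Big)\varphi+\frac1k\rho\le\varphi,\qquad b_k=\max(2+k\eta,0),
$$
and let $K_k$ be the compact set in \eqref{eq:hyp} for $T=k$. At a point outside $K_k$, either $\eta\le-1/k$ and $\rho_k\le\varphi-1$, or $\eta>-1/k$ and $b_k>1$. The remaining properties are immediate.
\end{proof}

In view of Lemmas \ref{le:mono} and \ref{le:A}, Theorem \ref{th:main} is a consequence of the following result.

\begin{theorem}\label{th:A}
Suppose that $\varphi$ satisfies Condition {\rm(A)} and that $\varphi_j\to\varphi$ in capacity. For every $f\in H(\varphi)$ there are $F_j\in H(\varphi_j)$ such that
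\begin{equation}\label{eq:concl}
F_j\to f\ \text{ locally uniformly},\qquad\limsup_j\|F_j\|_{\varphi_j}\le\|f\|_\varphi .
\end{equation}
If moreover $\varphi_j\le\varphi$ for all $j$, then $\|F_j-f\|_\varphi\to0$.
\end{theorem}

\begin{proof}
Let $\mu=|f|^2e^{-\varphi}$. This is a finite absolutely continuous measure on $X$.

Fix $k$, and write $\rho,b,K$ for $\rho_k,b_k,K_k$. Put $\delta=1/(24k)$. Choose a compact neighborhood $L$ of $K$ and a set $D\supset L$ as in Section 3. Let $U_j$ and $v_j$ be given by Lemma \ref{le:v}. Put $Z_j=K\setminus U_j$, so that
\begin{equation}\label{eq:Z}
\varphi_j\ge\varphi-\delta\quad\text{on }Z_j .
\end{equation}
Define, almost everywhere,
$$
\psi_j=\begin{cases}\max(-1,\ \rho+v_j-2\delta-\varphi_j-b)&\text{on }Z_j,\\-1&\text{elsewhere,}\end{cases}
$$
and set $B_j=\{\psi_j\le-\frac13\}$.

\emph{Step 1. There is a holomorphic form $F$ on $X$ with}
\begin{equation}\label{eq:u}
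\int_X|F-\chi(\psi_j)f|^2e^{-\varphi_j}\le C_1\,\mu(B_j),\qquad C_1=e^3C_0 .
\end{equation}
Keep $j$ fixed and choose smooth psh functions $\Phi^\nu\searrow\varphi_j+b$. Proposition \ref{prop:glue} applies with $\phi=\varphi+b$, $\Phi=\Phi^\nu$, $U=U_j$ and $v=v_j$. It gives psh functions $\sigma^\nu\le\Phi^\nu$. The differences $\psi^\nu=\sigma^\nu-\Phi^\nu$ equal $-1$ outside $Z_j$, and they increase to $\psi_j$ almost everywhere.

By \eqref{eq:Z} we have $\Phi^\nu\ge\varphi-1$ on $Z_j$. Lemma \ref{le:L2} with $s=0$ therefore gives holomorphic forms $F^\nu$ with
$$
\int_X|F^\nu-\chi(\psi^\nu)f|^2e^{-\Phi^\nu}\le eC_0\,\mu\big(\{\psi^\nu\le-\tfrac13\}\big).
$$
The right hand side decreases to $eC_0\,\mu(B_j)$. Since $\Phi^\nu\le\Phi^1$, a subsequence of $F^\nu$ converges locally uniformly to some $F$. Fatou's lemma and the bound $b\le2$ give \eqref{eq:u}.

\emph{Step 2. The sets $B_j$ are small.}
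Let $N_k=\{\varphi+b_k-\rho_k\ge\frac18\}$. Up to a null set, $N_k$ contains $X\setminus K$. Consider a point of $K\setminus N_k$ at which $|v_j|+|\varphi_j-\varphi|<\frac18$. It does not lie in $U_j$, and at this point
$$
\psi_j>-\tfrac18-\tfrac18-2\delta\ge-\tfrac13 .
$$
Hence, up to a null set,
$$
B_j\subset N_k\cup\big\{x\in K:|v_j|+|\varphi_j-\varphi|\ge\tfrac18\big\}.
$$
Both $v_j$ and $\varphi_j-\varphi$ tend to $0$ in measure on $K$. So $\limsup_j\mu(B_j)\le\mu(N_k)$. By Condition (A), $\mu(N_k)\to0$ as $k\to\infty$.

\emph{Step 3. Conclusion.}
By Step 2 we can let $k=k(j)$ tend to infinity so slowly that the corresponding sets satisfy $\mu(B_j)\to0$. Let $F_j$ be the corresponding form from Step 1. Since $\chi(\psi_j)$ vanishes outside $Z_j$, \eqref{eq:Z} and \eqref{eq:u} give
$$
\|F_j\|_{\varphi_j}\le e^{1/(48k(j))}\|f\|_\varphi+\big(C_1\mu(B_j)\big)^{1/2}.
$$
Let $Q$ be a compact set, and let $M$ be an upper bound on $Q$ for $\varphi$ and all the $\varphi_j$. Since $\chi(\psi_j)=1$ outside $B_j$,
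$$
\int_Q|F_j-f|^2\le2e^M(C_1+1)\,\mu(B_j)\longrightarrow0 .
$$
This proves \eqref{eq:concl}.

If $\varphi_j\le\varphi$, then $\limsup\|F_j\|_\varphi\le\|f\|_\varphi$. So $F_j\to f$ weakly in $H(\varphi)$, and the bound on the norms makes the convergence strong.
\end{proof}

\section{Proof of Theorem \ref{th:Cn} and Theorem \ref{th:RS}}

\begin{proof}[Proof of Theorem \ref{th:Cn}]
Case (a) is Theorem \ref{th:main} with $\eta=-1$. If $\varphi$ is bounded below and tends to $+\infty$, take $\rho=\inf\varphi$. In the other two cases we show that either $H(\varphi)=\{0\}$, and there is nothing to prove, or (a) holds.

(b) Let $0\ne f\in H(\varphi)$ and put $\epsilon(z)=\int_{B(z,1)}|f|^2e^{-\varphi}$. This function is bounded and tends to $0$ at infinity. The mean value inequality and \eqref{eq:reg} give
$$
|f(z)|^2\le c_nr^{-2n}\exp\Big(\sup_{B(z,r)}\varphi\Big)\epsilon(z)\le c_ne^Ce^{m\varphi(z)}\epsilon(z).
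$$
So (a) holds with $\rho=\frac1m\log|f|^2-C'$ for a large constant $C'$.

A uniformly continuous $\varphi$ satisfies \eqref{eq:reg} with $m=1$ and a fixed $r$. Suppose that $\varphi\ge0$ and $|\nabla\varphi|\le Ae^{A\varphi}$, where we may take $A\ge1$. Then $\varphi\le\varphi(z)+1$ on the ball of radius $r=A^{-1}e^{-A(\varphi(z)+1)}$ about $z$. So \eqref{eq:reg} holds with $m=1+2nA$.

(c) Let $S$ be the set where the Legendre transform of $\varphi$ is finite. Let $\ell$ be a real linear function in the relative interior of $S$, and let $V$ be the common kernel of the linear functions in $S-\ell$. Then $\varphi-\ell$ is invariant under translation by $V$, and
$$
\varphi-\ell\ge c\operatorname{dist}(\cdot,V)-C\quad\text{for some }c>0 .
$$
Write $\ell=\operatorname{Re}g$ with $g$ complex linear. Suppose that $V$ contains a complex line. For $f\in H(\varphi)$, the function $fe^{-g/2}$ is then square integrable on almost every parallel line, so $f=0$.

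Otherwise there are complex linear coordinates in which $V\subset\R^n$. Then $\varphi\ge\ell+c'\sum_i|\operatorname{Im}z_i|-C$ for some $c'>0$. Since $|\sin\zeta/\zeta|\le C''e^{|\operatorname{Im}\zeta|}/(1+|\zeta|)$, condition (a) holds with
$$
\rho=\ell+c'\sum_i\log\Big|\frac{\sin z_i}{z_i}\Big|-C'
$$
for a large constant $C'$.
\end{proof}

Now let $X$ be an open Riemann surface, exhausted by connected smoothly bounded domains $D_1\Subset D_2\Subset\cdots$.

\begin{lemma}\label{le:hyp}
If $X$ has a Green function, then every subharmonic function $\varphi$ on $X$ satisfies Condition {\rm(A)}.
\end{lemma}

\begin{proof}
Let $g<0$ be a Green function. Fix $k$ and put $O_l=\{g<-1/k\}\setminus\overline D_l$. Let $w_l$ be the regularized upper envelope of the subharmonic functions $w\le0$ with $w\le-1$ on $O_l$. Then $w_l=-1$ on $O_l$, $w_l$ is harmonic on $D_l$, and $w_l\ge\max(kg,-1)$.

As $l\to\infty$, the $w_l$ increase locally uniformly to a harmonic function $h$ with $kg\le h\le0$. The least harmonic majorant of $g$ is $0$, so $h=0$. Choose $l$ with $w_l>-1/k$ on $D_k$, and put
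$$
\rho_k=\varphi+w_l,\qquad b_k=\max(2+kg,0),\qquad K_k=\overline D_l .
$$
At a point outside $K_k$, either $w_l=-1$ or $b_k\ge1$. So Condition (A) holds.
\end{proof}

\begin{lemma}\label{le:par}
Suppose that $X$ has no Green function. Let $\sigma\le\varphi$ be subharmonic, and suppose that $\psi=\sigma-\varphi$ is not almost everywhere constant. Then $\varphi$ satisfies Condition {\rm(A)}.
\end{lemma}

\begin{proof}
We first produce absolutely continuous Riesz mass. In a coordinate disc, denote convolution with a mollifier by a subscript $\epsilon$. Since $\psi_\epsilon\le0$,
$$
\Delta(\varphi_\epsilon+e^{\psi_\epsilon})=(1-e^{\psi_\epsilon})\Delta\varphi_\epsilon+e^{\psi_\epsilon}\Delta\sigma_\epsilon+e^{\psi_\epsilon}|\nabla\psi_\epsilon|^2\ge e^{\psi_\epsilon}|\nabla\psi_\epsilon|^2 .
$$
Subharmonic functions belong to $W^{1,1}_{\rm loc}$, so $\psi_\epsilon\to\psi$ and $\nabla\psi_\epsilon\to\nabla\psi$ almost everywhere. By Fatou's lemma, $\varphi+e^\psi-1$ agrees almost everywhere with a subharmonic function $\widetilde\varphi$ on $X$ such that
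$$
\varphi-1\le\widetilde\varphi\le\varphi,\qquad\Delta\widetilde\varphi\ge e^\psi|\nabla\psi|^2 .
$$
As $\psi$ is not constant, there is a nonzero positive measure $\nu\le\Delta\widetilde\varphi$ with bounded density and compact support. We may assume that its support lies in $D_1$.

Let $G_k\ge0$ solve $\Delta G_k=-\nu$ on $D_k$ with zero boundary values, and extend it by $0$. Then $G_k$ is continuous and $\Delta G_k\ge-\nu$ on $X$. Hence $\widetilde\varphi+G_k$ is subharmonic. Since $X$ has no Green function, $M_k=\max G_k\to\infty$. The maximum is attained at some point $x_k\in\operatorname{supp}\nu$.

Fix $l$. For $k>l$ the function $h_k=1-(G_k-G_l)/M_k$ is harmonic and nonnegative on $D_l$, and $h_k(x_k)=G_l(x_k)/M_k\to0$. By Harnack's inequality, $h_k\to0$ on $D_l$. Therefore $G_k/M_k\to1$ on $X$.

For $k$ so large that $M_k\ge1$, put $b_k=0$, $K_k=\overline D_k$ and
$$
\rho_k=\Big(1-\frac1{M_k}\Big)\varphi+\frac{\widetilde\varphi+G_k}{M_k}-1 .
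$$
Then $\rho_k$ is subharmonic and $\rho_k\to\varphi$ almost everywhere. Moreover $\rho_k\le\varphi+G_k/M_k-1$, which is at most $\varphi$ on $X$ and at most $\varphi-1$ outside $K_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:RS}]
If every $\varphi_j-\varphi$ is almost everywhere constant, then $H(\varphi_j)=H(\varphi)$ for all $j$. Otherwise $\varphi$ satisfies Condition (A), by Lemma \ref{le:hyp} or by Lemma \ref{le:par} with $\sigma$ one of the $\varphi_j$. Then Lemma \ref{le:mono} and Theorem \ref{th:A} apply.
\end{proof}

\section{Proof of Theorem \ref{th:kernel} and Theorem \ref{th:example}}

\begin{proof}[Proof of Theorem \ref{th:kernel}]
(i) By Sections 4 and 5, one of the following holds: Condition (A) is satisfied, or $H(\varphi)=\{0\}$, or the $\varphi_j-\varphi$ are constants tending to $0$. In each case every $f\in H(\varphi)$ admits a sequence as in \eqref{eq:concl}. Taking $f=K_\varphi(\cdot,w)$ and using the extremal property of the kernel, we get
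\begin{equation}\label{eq:liminf}
\liminf_jK_{\varphi_j}(w,w)\ge K_\varphi(w,w).
\end{equation}

The weights are locally uniformly bounded above, so the kernels form a normal family. Let $\kappa$ be a limit of a subsequence of $K_{\varphi_j}(\cdot,w)$. Passing to a further subsequence, we may assume that $\varphi_j\to\varphi$ almost everywhere. Fatou's lemma gives $\|\kappa\|_\varphi^2\le\kappa(w)$. Together with \eqref{eq:liminf}, this yields
$$
\|\kappa-K_\varphi(\cdot,w)\|_\varphi^2=\|\kappa\|_\varphi^2-2\kappa(w)+K_\varphi(w,w)\le K_\varphi(w,w)-\kappa(w)\le0 .
$$
So the kernels converge pointwise to $K_\varphi$. By normality the convergence is locally uniform.

(ii) Ligocka's formula \cite{Li} states that
$$
K_{\Omega_j}\big((z,t),(w,t')\big)=\sum_{k\ge0}\frac{k+1}\pi K_{2(k+1)\varphi_j}(z,w)\,(t\overline{t'})^k,
$$
and the same formula holds for $\Omega$ and $\varphi$. The hypotheses in (i) are preserved when the weights are multiplied by a constant $c\ge1$. So each term converges. Since $\varphi_j\le\varphi$,
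$$
|K_{c\varphi_j}(z,w)|^2\le K_{c\varphi}(z,z)K_{c\varphi}(w,w).
$$
By the Cauchy--Schwarz inequality, the series has a majorant independent of $j$ whose sum is locally bounded on $\Omega\times\Omega$. Dominated convergence and Montel's theorem complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
Let $n=2$. We use a Fatou--Bieberbach domain. Consider the polynomial automorphism $P$ and its linear part $\Lambda$, given by
$$
P(z,w)=\big(z^2+\tfrac12w,\ \tfrac12z\big),\qquad\Lambda(z,w)=\big(\tfrac12w,\ \tfrac12z\big).
$$
Let $U$ be the basin of attraction of the origin under $P$. If $|z|>\max(2,|w|)$, then $P(z,w)$ satisfies the same inequality, and its first coordinate has modulus at least $\frac32|z|$. Hence
\begin{equation}\label{eq:U}
U\subset\{|z|\le\max(2,|w|)\}.
\end{equation}

Both eigenvalues of $\Lambda$ have modulus $\frac12$. By \cite[Theorem 9.1]{RR}, the maps $\Lambda^{-j}\circ P^j$ converge locally uniformly on $U$ to a biholomorphism of $U$ onto $\C^2$. Their inverses $\Psi_j=P^{-j}\circ\Lambda^j$ therefore converge locally uniformly on $\C^2$ to a biholomorphism $\Psi:\C^2\to U$. The maps $\Psi_j$ and $\Psi$ have Jacobian determinant $1$. Let $h_j$ and $h$ be their second components, and put
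$$
\varphi_j=|h_j|^2,\qquad\varphi=|h|^2 .
$$

If $F\in H(\varphi_j)$, then $F\circ\Psi_j^{-1}$ is entire and square integrable against $e^{-|w|^2}$. It is thus square integrable on almost every line $w=\text{const}$, so $F=0$. On the other hand, for every polynomial $p$, \eqref{eq:U} gives
$$
\int_{\C^2}|p\circ\Psi|^2e^{-\varphi}=\int_U|p|^2e^{-|w|^2}<\infty .
$$
So $H(\varphi)$ is infinite dimensional.

For $n>2$, add $|z_3|^2+\cdots+|z_n|^2$ to all the weights and use Fubini's theorem.
\end{proof}

\begin{remark}
The sequence in Theorem \ref{th:example} is not claimed to be increasing, so it is not a counterexample to the question of \cite{WF}. It shows that a positive answer for arbitrary $\varphi$ cannot follow from local convergence of the weights alone.

There is no such example on $\C$. A continuous subharmonic function $\varphi$ with $H(\varphi)\ne\{0\}$ is not harmonic. Its Poisson modification on a suitable disc, minus a constant, can then serve as $\sigma$ in Lemma \ref{le:par}, and Theorem \ref{th:A} applies.
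\end{remark}

\end{document}
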